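# A short proof of the open-cone criterion for chain contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams-Florou proved that a chain complex $C$ over a finite-dimensional locally finite simplicial complex $X$ is contractible in the Ranicki–Weiss category if and only if an associated complex $C\otimes\mathbb Z$ is boundedly contractible over the open cone on $X$. We give a short, self-contained proof, by testing the bounded contraction on one small simplex at a time. We also make explicit a condition on the choices defining $C\otimes\mathbb Z$ that the original proof uses, and show that it cannot be omitted.

## 1. Introduction

### Previous work

The main theorem of Adams-Florou's thesis [AF12, Theorem 10.1] is the equivalence of three conditions on a chain complex $C$ over $X$:

1. contractibility over each simplex;
2. contractibility in the category $\mathbb A^*(X)$ or $\mathbb A_*(X)$ of Ranicki and Weiss [RW];
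3. bounded contractibility of $C\otimes\mathbb Z$ over the open cone of Pedersen and Weibel [PW].

The equivalence of (1) and (2) was already known [R, Proposition 4.7]. The difficult implication is (3) ⇒ (1).

The proof in [AF12] constructs chain equivalences between $C$ and its iterated subdivisions, with support estimates for the maps and homotopies. This takes a special oriented cellulation, spanning forests, and an explicit formula for a subdivision chain map (Chapters 4, 5 and 8). From these it derives a squeezing theorem, with separate estimates for $\mathbb A^*$ and $\mathbb A_*$. A splitting theorem, proved by exponential translation of the cone, finishes the argument (Chapters 9 and 10). The later account [AF14] also proceeds by squeezing and exponential translation. I know of no other proof.

### What is new

Every iterated subdivision of a simplex $\sigma$ contains a small simplex over which the subdivided complex is an exact copy of $C$ over $\sigma$. We restrict the given contraction to this copy and project back to $C(\sigma)$. Together with an induction on $\dim\sigma$, this contracts $C(\sigma)$.

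We never need to know that subdivision is a chain equivalence. So the subdivision chain map, its homotopies and their estimates, the squeezing theorem, exponential translation and the splitting theorem all drop out. The whole proof is §3. It covers both variances, all additive categories, and infinite $X$.

Three ingredients come from [AF12]: the small simplex (§5.1 there), the projection (§8.3), and the idea of absorbing an error by retracting a neighbourhood of a simplex. We prove what we need about them.

Section 4 discusses the choices in the definition of $C\otimes\mathbb Z$. It includes a counterexample for unrestricted choices.

## 2. Definitions and statement

Throughout, $\mathbb A$ is an additive category and $X$ is a locally finite simplicial complex of dimension $m<\infty$. It carries the path metric $\rho$ in which every simplex is standard. We write $N_\delta$ for open $\delta$-neighbourhoods, $\hat\sigma$ for the barycentre of $\sigma$, and $X_j$ for the $j$-th barycentric subdivision, measured with the metric of $X$.

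Chain complexes are nonzero in finitely many degrees. A *contraction* is a degree-one map $h$ with $dh+hd=1$.

### Complexes over a simplicial complex

Let $K$ be a finite-dimensional locally finite simplicial complex. An object of $\mathbb G_K(\mathbb A)$ is a family $(M(\sigma))_{\sigma\in K}$ of objects of $\mathbb A$. A morphism is a matrix of maps $f_{\tau\sigma}\colon M(\sigma)\to N(\tau)$ with finitely many nonzero entries in each column.

The subcategory $\mathbb A^*(K)$ requires $f_{\tau\sigma}=0$ unless $\tau\le\sigma$. The subcategory $\mathbb A_*(K)$ requires $f_{\tau\sigma}=0$ unless $\tau\ge\sigma$. A matrix has *bound at most $B$* if $f_{\tau\sigma}=0$ whenever $\hat\tau$ and $\hat\sigma$ are more than $B$ apart.

A chain complex $C$ in either subcategory has *diagonal blocks* $C(\sigma)$. These are chain complexes in $\mathbb A$ with differentials $d_{\sigma\sigma}$.

For $C$ in $\mathbb A^*(K)$ and a finite subcomplex $L\subseteq K$, let $C[L]$ be $\bigoplus_{\tau\in L}C(\tau)$ with differential $(d_{\tau'\tau})_{\tau',\tau\in L}$. This is a chain complex in $\mathbb A$, and inclusions of subcomplexes induce chain maps. In particular, $C[\sigma]$ involves all faces of $\sigma$, and the projection $C[\sigma]\to C(\sigma)$ is a chain map.

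### Algebraic subdivision ([AF12, §8.1])

Let $K'$ be the barycentric subdivision of $K$. Choose a simplicial approximation to the identity $r\colon K'\to K$, that is, a vertex $r(\hat\sigma)$ of each simplex $\sigma$. Such an $r$ maps every subcomplex of $K$ into itself.

For $\alpha\in K'$, the fibre of $\alpha\to r\alpha$ over an interior point is the cell
$$F_\alpha=\prod_{v\text{ a vertex of }r\alpha}\bigl(\alpha\cap r^{-1}(v)\bigr),\qquad\text{of dimension }\ e(\alpha)=\dim\alpha-\dim r\alpha .$$
Orient these products using total orders on the vertices of $K$ and $K'$.

For $C$ in $\mathbb A^*(K)$, the complex $Sd_rC$ in $\mathbb A^*(K')$ is given by
$$(Sd_rC)(\alpha)_n=C(r\alpha)_{n-e(\alpha)}.$$
In degree $n$, its differential has the following entries, for $\beta\le\alpha$:
$$
d_{\beta\alpha}=
\begin{cases}
d_{r\beta,r\alpha}&\text{if }e(\beta)=e(\alpha),\\
(-1)^n[F_\alpha:F_\beta]\cdot 1&\text{if }r\beta=r\alpha\text{ and }e(\beta)=e(\alpha)-1,\\
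0&\text{otherwise.}
\end{cases}\tag{2.1}
$$
Here $[F_\alpha:F_\beta]=\pm1$ is the incidence number.

To see that $d^2=0$, note that the cells $F_\alpha$ with $r\alpha=\sigma$ form a cell complex $F(\sigma)$. Forgetting factors gives cellular maps $\pi_{\tau\sigma}\colon F(\sigma)\to F(\tau)$ for $\tau\le\sigma$, compatible with composition. In terms of cellular chains, the first two lines of (2.1) are $\sum d_{\tau\sigma}\otimes\pi_{\tau\sigma}$ and $(-1)^n\,1\otimes\partial$. These square to zero and anticommute.

The thesis fixes orientations by a different recipe. This is immaterial, because the proof below uses only that the two ends of an interval have opposite signs.

Transposing matrices and negating degrees turns complexes in $\mathbb A_*(K)$ into complexes in $(\mathbb A^{\mathrm{op}})^*(K)$. Subdivision in $\mathbb A_*(K)$ is the transposed construction, with cochains in place of chains.

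Now choose simplicial approximations to the identity $r_j\colon X_j\to X_{j-1}$ for $j\ge1$, and put
$$p_j=r_1\cdots r_j\colon X_j\to X,\qquad Sd^jC=Sd_{r_j}\cdots Sd_{r_1}C.$$
By (2.1),
$$(Sd^jC)(\beta)\ \text{ is the complex }C(p_j\beta)\text{ shifted by }\dim\beta-\dim p_j\beta.\tag{2.2}$$

### The complex $C\otimes\mathbb Z$ ([AF12, §§3.2, 9.1, 9.2])

The open cone $O(X^+)$ is $X\times\mathbb R$ with each slice at height $t\le0$ collapsed to a point. All we need about its metric is that distances in the slice at height $t>0$ are $t\rho$.

Put $v_j=j$ for $j\le0$, and
$$v_j=\sum_{i=0}^{j-1}\Bigl(\frac{m+2}{m+1}\Bigr)^i\qquad\text{for }j\ge1.$$
(These are the heights given by the recurrence and the worked example in [AF12, §9.1]. The closed formula there is misprinted.) The standard estimate $\operatorname{mesh}X_j\le\sqrt2\,(m/(m+1))^j$ gives
$$v_j\to\infty,\qquad v_j\operatorname{mesh}X_j\le\sqrt2\,(m+1)\quad(j\ge1).\tag{2.3}$$

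Triangulate $X\times\mathbb R$ so that the slice $X\times\{v_j\}$ is $X_{\max(j,0)}$. The complex $C\otimes\mathbb Z$ is $Sd^{\max(j,0)}C$ on this slice and zero on simplices outside these slices. Its differential has no entries between different slices.

### The choice of the maps $r_j$

Call the sequence $(r_j)$ **admissible** if for every simplex $\sigma$ of $X$ there are $i\ge1$ and $\delta>0$ with
$$p_i\bigl(N_\delta(\sigma)\bigr)\subseteq\sigma.\tag{2.4}$$

The thesis suppresses the $r_j$ from its notation and says that the functor is "defined appropriately". Its proof uses subdivisions chosen to satisfy (2.4), with $i$ and $\delta$ independent of $\sigma$: see equation (10.2) in the proof of its Squeezing Theorem. Such choices are admissible. So are such choices made from some $X_l$ onwards, since $\sigma$ is a finite union of simplices of $X_l$ and $p_l(\sigma)\subseteq\sigma$.

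Proposition 3 gives an explicit admissible sequence for every $X$. Proposition 4 shows that the theorem is false for unrestricted choices.

> **Theorem** ([AF12, Theorem 10.1]). Let $X$ be a finite-dimensional locally finite simplicial complex, let $\mathbb A(X)$ be $\mathbb A^*(X)$ or $\mathbb A_*(X)$, and let $C$ be a chain complex in $\mathbb A(X)$. Form $C\otimes\mathbb Z$ using any admissible sequence. The following are equivalent.
>
> 1. $C(\sigma)$ is contractible in $\mathbb A$ for every $\sigma\in X$.
> 2. $C$ is contractible in $\mathbb A(X)$.
> 3. $C\otimes\mathbb Z$ has a contraction in $\mathbb G_{X\times\mathbb R}(\mathbb A)$ with finite bound measured in $O(X^+)$.
>
> The implications (1) ⇔ (2) ⇒ (3) hold for every sequence $(r_j)$.

## 3. Proof

We work with $\mathbb A^*$ until the last paragraph of this section. The first lemma is the known equivalence (1) ⇔ (2), proved by a standard device.

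**Lemma 1.** *A chain complex $D$ in $\mathbb A^*(K)$ is contractible in $\mathbb A^*(K)$ if and only if every $D(\sigma)$ is contractible.*

*Proof.* The diagonal entries of a contraction of $D$ contract the blocks.

Conversely, let $k$ be a diagonal matrix of contractions of the blocks. The chain map $w=dk+kd$ is triangular with identity diagonal. Hence $(1-w)^{\dim K+1}=0$, and $w$ is invertible in $\mathbb A^*(K)$. Then $kw^{-1}$ is a contraction. ∎

**Lemma 2.** *Let $j\ge1$.*

(a) *Every simplex $\sigma$ of $X$ contains a simplex $\alpha$ of $X_j$ that $p_j$ maps isomorphically onto $\sigma$.*

(b) *Define $q\colon Sd^jC\to C$ on the block $(Sd^jC)(\beta)$ to be the identity onto $C(p_j\beta)$ if $p_j$ is injective on $\beta$, and zero otherwise. Then $q$ is a chain map.*

*Proof.* Both assertions pass to composites, so it suffices to treat a single $r\colon K'\to K$.

(a) Starting from $\sigma$, repeatedly replace the current face $\tau$ by its face opposite the vertex $r(\hat\tau)$, until a vertex is reached. The barycentres of these faces span a simplex $\alpha$ of $K'$, and $r$ maps them bijectively to the vertices of $\sigma$.

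(b) We check $qd=dq$ on the block over $\beta$.

If $e(\beta)=0$, then $r$ identifies the faces of $\beta$ with those of $r\beta$, and (2.1) identifies the differentials.

If $e(\beta)>0$, then $dq$ vanishes on this block, and $qd$ involves only the entries $d_{\gamma\beta}$ with $e(\gamma)=0$. By (2.1), these vanish unless $F_\beta$ is an interval and $F_\gamma$ is one of its two ends. The two ends have opposite signs and cancel. ∎

**Proof of (1) ⇒ (3).** By (2.2) and Lemma 1, each $Sd^jC$ has a contraction in $\mathbb A^*(X_j)$. Its bound in $X$ is automatically at most $\operatorname{mesh}X_j$. Use these contractions slice by slice. The slices with $j\le0$ are points of the cone, so by (2.3) the result has bound at most $\sqrt2\,(m+1)$. ∎

**Proof of (3) ⇒ (1).** Let $H$ be a contraction of $C\otimes\mathbb Z$ with bound at most $B$. The differential preserves slices. So for $j\ge1$, the entries of $H$ from the $j$-th slice to itself form a contraction of $Sd^jC$, with bound at most $B/v_j$ in $X$.

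Fix $\sigma$. By induction on dimension, assume that $C(\tau)$ is contractible for every proper face $\tau$ of $\sigma$. Take $i$ and $\delta$ as in (2.4), and choose $j\ge i$ with $B/v_j<\delta$. Put
$$D=Sd^jC,\qquad L=p_j^{-1}(\sigma),$$
and let $\alpha\subseteq\sigma$ be the simplex given by Lemma 2(a).

The subcomplex $L$ is finite, since it lies in the union of the simplices of $X$ that meet $\sigma$. The maps $r_{i+1},\dots,r_j$ send the subcomplex $p_i^{-1}(\sigma)$ into itself, so
$$L\supseteq p_i^{-1}(\sigma)\supseteq N_\delta(\sigma)\supseteq N_\delta(\alpha).$$
Our contraction of $D$ has bound less than $\delta$, so it carries $D[\alpha]$ into $D[L]$. It therefore restricts to a null-homotopy $h$ of the inclusion $\iota\colon D[\alpha]\to D[L]$.

We now factor the identity of $C(\sigma)$ through $\iota$ by chain maps
$$C(\sigma)\xrightarrow{\ s\ }D[\alpha]\xrightarrow{\ \iota\ }D[L]\xrightarrow{\ t\ }C(\sigma).$$
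Let $t$ be the map $q\colon D[L]\to C[\sigma]$ of Lemma 2(b), followed by the projection to $C(\sigma)$.

To define $s$, note that $D(\alpha)=C(\sigma)$, and write the differential of $D[\alpha]=D[\partial\alpha]\oplus C(\sigma)$ as
$$\begin{pmatrix}d'&u\\0&d''\end{pmatrix},\qquad\text{where }d'u=-ud''.$$
The diagonal blocks of $D[\partial\alpha]$ are the $C(\tau)$ with $\tau<\sigma$. By the induction hypothesis and Lemma 1, $D[\partial\alpha]$ has a contraction $k$. (If $\sigma$ is a vertex, then $D[\partial\alpha]=0$.) Put
$$s=\begin{pmatrix}-ku\\1\end{pmatrix}.$$
This is a chain map, because $u-d'ku=kd'u=-kud''$.

The map $t\iota$ vanishes on $D[\partial\alpha]$ and is the identity on $D(\alpha)$. Hence $t\iota s=1$, and
$$d''(ths)+(ths)d''=t(dh+hd)s=t\iota s=1.$$
Thus $ths$ is a contraction of $C(\sigma)$. ∎

**The category $\mathbb A_*$.** Transpose, and apply the above to $\mathbb A^{\mathrm{op}}$. Transposition preserves bounds and the equation $dh+hd=1$. It interchanges finiteness of rows and of columns, which causes no difficulty:

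- The differentials, and the contractions built in Lemma 1 and in (1) ⇒ (3), are triangular. They have finite rows and columns by local finiteness.
- The proof of (3) ⇒ (1) uses no finiteness of $H$. Each entry of $dH+Hd$ is a finite sum because of $d$, and $h$ is a finite submatrix of $H$.

This completes the proof of the theorem. ∎

## 4. The choice of subdivisions

Admissibility can be arranged by choosing $r_2$ alone. The following is a combinatorial form of the retraction towards the boundary used in [AF12, §5.2] and [AF13].

**Proposition 3.** *The vertices of $X_2$ correspond to flags $\phi=(\sigma_0<\dots<\sigma_k)$ in $X$. Let $r_2$ send $\phi$ to $\hat\sigma_0$, and choose all other $r_j$ arbitrarily. Then (2.4) holds for every $\sigma$, with $i=2$ and $\delta=(m+1)^{-5/2}$.*

*Proof.* A simplex $\beta$ of $X_2$ is a chain of flags $\phi_0\subset\dots\subset\phi_l$. A vertex $\phi$ lies in $\sigma$ exactly when all members of $\phi$ are faces of $\sigma$.

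Suppose that $\beta$ has a vertex in $\sigma$. Then $\phi_0$ consists of faces of $\sigma$. So every $\phi_a$ contains a face of $\sigma$, and its smallest member is a face of $\sigma$. Hence $p_2(\beta)\subseteq\sigma$.

Suppose instead that $\beta$ has no vertex in $\sigma$. Let $\lambda\colon X\to[0,1]$ be the sum of the barycentric coordinates at the vertices of $X$ outside $\sigma$. Each vertex of $\beta$ is the average of at most $m+1$ barycentres, one of which has $\lambda\ge1/(m+1)$. So $\lambda\ge(m+1)^{-2}$ on $\beta$. Since $\lambda$ vanishes on $\sigma$ and is $\sqrt{m+1}$-Lipschitz, $\beta$ misses $N_\delta(\sigma)$. ∎

The proof of (3) ⇒ (1) used only a contraction of some $Sd^jC$, with $j\ge i$, of bound less than $\delta$. So it also gives squeezing for contractions, with explicit constants.

**Corollary.** *Choose $(r_j)$ as in Proposition 3. If $Sd^jC$ has a contraction of bound less than $(m+1)^{-5/2}$ in $X$ for some $j\ge2$, then $C$ is contractible in $\mathbb A(X)$.* ∎

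Finally, some restriction on $(r_j)$ is unavoidable. When $X$ is an edge, admissibility is exactly what is needed.

**Proposition 4.** *Let $X$ be a single edge $E=[a,b]$, and let $\mathbb A$ have a nonzero object $M$. Inadmissible sequences exist. For each of them, some $C$ in $\mathbb A^*(X)$ satisfies (3) but not (1).*

*Proof.* Each $p_j$ is a monotone self-map of the interval that fixes its ends. So a sequence is inadmissible exactly when one end, say $a$, satisfies $p_j^{-1}(a)=\{a\}$ for all $j$. This happens, for example, if every $r_j$ moves every midpoint towards $b$.

Given such a sequence, let $C$ consist of $M$ over $E$ in degree $1$ and $M$ over $a$ in degree $0$, with the identity as differential. The block $C(a)$ is not contractible, so (1) fails.

Let $E_j$ be the edge of $X_j$ containing $a$. Every simplex of $X_j$ other than $a$ and $E_j$ maps to $b$, and $C(b)=0$. Hence $Sd^jC$ is the identity map from $M$ over $E_j$ to $M$ over $a$. The inverse map is a contraction of bound at most $\operatorname{mesh}X_j$. By (2.3), these contractions together give a bounded contraction of $C\otimes\mathbb Z$. ∎
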